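\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\gsc}{\gamma^{(\mathrm{sc})}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

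\title{\bf Single eigenvalue fluctuations of Wigner-type matrices\\
from the Schur complement formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landon, Lopatto and Sosoe proved that a bulk eigenvalue of a real symmetric
matrix of general Wigner-type has the same Gaussian fluctuations as a bulk
eigenvalue of the GOE. We give a short proof of their theorem. It also removes
the one-cut assumption and improves the error from $(\log N)^{-1/10}$ to
$(\log N)^{-1/4}$.

We smooth the eigenvalue counting function on a scale $\eta$ and show that its
characteristic function solves a linear differential equation in $\eta$, with an
error that is integrable down to $\eta=1/N$. Everything is derived from the Schur
complement formula. No Dyson Brownian motion, comparison theorem, cumulant
expansion or previously known local law is used.
\end{abstract}

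\tableofcontents

\section{Introduction}

The eigenvalues of a large random matrix stay very close to deterministic
locations. For the Gaussian Unitary Ensemble, Gustavsson \cite{Gus} showed that
the displacement of a bulk eigenvalue has size $\sqrt{\log N}/N$ and is
asymptotically normal. O'Rourke \cite{OR} obtained the corresponding result for
the Gaussian Orthogonal Ensemble (GOE). Tao and Vu \cite{TV} treated Wigner
matrices that match a Gaussian ensemble to four moments, and the matching
condition was removed by Landon--Sosoe \cite{LS} and Bourgade--Mody \cite{BM}.

When the variances of the entries are allowed to vary, one obtains the matrices of
general Wigner-type of Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK1,AEK2}. Their
density of states $\rho$ is usually not the semicircle. Landon, Lopatto and Sosoe
\cite{LLS} proved that the limit law of a bulk eigenvalue is nevertheless
unchanged. If $\gamma_i$ is the $i$th $N$-quantile of $\rho$, and $\rho$ is
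supported on one interval with square-root edges, then
\[
\frac{\pi N\rho(\gamma_i)}{\sqrt{\log N}}\,(\lambda_i-\gamma_i)
\]
converges to a standard normal random variable. The purpose of this paper is to
prove that theorem, including its error bound, by an elementary argument.

\subsection{Proof strategy}

The proof in \cite{LLS} starts from the local laws and rigidity estimates of
\cite{AEK2} and has four further stages. The homogenization theory of Dyson
Brownian motion (DBM) \cite{LSY} replaces one eigenvalue by a mesoscopic linear
statistic. A second use of DBM moves this statistic to a larger scale. A cumulant
expansion with two spectral parameters gives a central limit theorem on that
scale. Finally, a four moment comparison removes the Gaussian component that DBM
introduced.

We replace these stages by one calculation. Fix an energy $E$ in the bulk, let
$z=E+\ii\eta$, and put
\begin{equation}\label{eq:X}
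X(\eta):=\sum_{j=1}^N\arg\frac1{\lambda_j-z}
-N\int\arg\frac1{x-z}\,\rho(x)\dd x ,
\end{equation}
with arguments in $(0,\pi)$. This is $\pi$ times the centered counting function at
$E$, smoothed on the scale $\eta$. The usual way to study
$\phi=\EE\,\ee^{\ii\xi X(\eta)}$ is to differentiate in $\xi$. This couples all
scales to each other and leads to products $G(z)G(w)$ of resolvents at different
points. We differentiate in $\eta$ instead, and find
\begin{equation}\label{eq:intro-ode}
\partial_\eta\phi=\frac{\xi^2}{2\eta}\,\phi
+\cO\Big(|\xi|\big(N^{-1/2}\eta^{-3/2}+1\big)\Big),\qquad N^{-1}\le\eta\le1 .
\end{equation}
The error integrates to $\cO(|\xi|)$ over the whole range. Therefore
$\phi=N^{-\xi^2/2}+\cO(|\xi|)$ at $\eta=1/N$. On that scale the smoothing changes
the counting function by a bounded amount, and the theorem follows.

Equation \eqref{eq:intro-ode} is easy to derive because it involves a single
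spectral parameter. The derivative $\partial_\eta X$ is the real part of the
centered trace of $G(z)$, and deleting row and column $a$ changes $X$ by
$\arg G_{aa}(z)$. Both quantities are thus controlled by the quadratic form in the
Schur complement formula for $G_{aa}(z)$. We only have to expand to second order
in that form and compute its conditional variance.

For this to work down to $\eta=1/N$, the resolvent estimates must not lose a factor
$N^\eps$. We prove such estimates directly. They are needed only in $L^p$, for one
index at a time, and on the vertical line above $E$. In particular, the spectral
edges play no role.

\subsection{Relation to prior work}

To our knowledge, \cite{LLS} contains the only earlier proof of the theorem for
Wigner-type matrices. Riabov \cite{Ria} gave a proof without DBM of the mesoscopic
central limit theorem for these matrices, for compactly supported test functions
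on scales above $N^{-1+\eps}$. This class does not include the counting function.
See \cite{EL} for mesoscopic statistics of correlated matrices, \cite{Mod} for the
log-characteristic polynomial of generalized Wigner matrices, and \cite{Cam} for
the counting function in the GOE--GUE crossover.

The closest work in spirit is that of Bourgade, Mody and Pain \cite{BMP} on
$\beta$-ensembles. They prove a local law that is sharp on the microscopic scale
and deduce Gaussian fluctuations of single particles without dynamics. Their tool
is the exact loop equations of those ensembles; see also \cite{BH}. Equation
\eqref{eq:intro-ode} can be viewed as a static counterpart of following a
characteristic of DBM, as in \cite{HL,LLS,Cam}. We have not found it in the
literature.

Several of our ingredients are adaptations of known ones. Local laws without
logarithmic losses were proved for Wigner matrices by Cacciapuoti, Maltsev and
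Schlein \cite{CMS}; see also \cite{GNTT}. Our bootstrap relies on the same
monotonicity in $\eta$ as these works and \cite{BK}, and we combine it with a
random stopping scale. Lemma \ref{lem:avg} is the second moment case of the
fluctuation averaging of \cite{EYY}. The self-consistent equation in Section
\ref{sec:T} goes back to \cite{EKYY} and appears in \cite[Proposition 5.1]{LLS}.
Its unstable direction was separated out in \cite{LX,Ria}. The bounds on the
stability operator are due to \cite{AEK1}, and the case $\eta=0$ of
\eqref{eq:half} is in the proof of \cite[Proposition 6.6]{LLS}. Expanding a
characteristic function by deleting one row is a method used by Shcherbina
\cite{Shc} on the global scale. All of these ingredients are proved below in the
form that we need.

\subsection{Organization of remainder of paper}

Section \ref{sec:main} states the results and the standard facts that we quote.
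Section \ref{sec:inputs} states the technical inputs. Section \ref{sec:stab}
contains the deterministic estimates, Section \ref{sec:ll} proves the local law,
and Section \ref{sec:cf} derives \eqref{eq:intro-ode}. The main theorems are
deduced in Section \ref{sec:end}.

\section{Model and main results}\label{sec:main}

\begin{defn}
A real symmetric $N\times N$ matrix $W$, $N\ge2$, is of \emph{general Wigner-type}
if the entries $(W_{ab})_{a\le b}$ are independent and centered, and there are
positive constants $c_0,C_0,M_p$ such that
\[
c_0\le NS_{ab}\le C_0,\quad\text{where } S_{ab}:=\EE W_{ab}^2,
\qquad\text{and}\qquad \EE|W_{ab}|^p\le M_pN^{-p/2}\quad(p\ge2).
\]
\end{defn}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W$. By
\cite[Theorem 2.1]{AEK1}, for $\Im z>0$ the quadratic vector equation
\begin{equation}\label{eq:qve}
-\frac1{m_a(z)}=z+\sum_bS_{ab}m_b(z),\qquad 1\le a\le N,
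\end{equation}
has a unique solution with all $\Im m_a>0$, and each $m_a$ is the Stieltjes
transform of a probability measure on $\RR$. The average of these measures has a
bounded density (see \eqref{eq:mh}), namely
$\rho(E)=\lim_{\eta\downarrow0}(\pi N)^{-1}\sum_a\Im m_a(E+\ii\eta)$. We set
\[
n(E):=\int_{-\infty}^E\rho(x)\dd x,\qquad
\gamma_i:=\inf\{E:n(E)\ge i/N\},\qquad
\cN(E):=|\{j:\lambda_j\le E\}| .
\]
We write $\gsc_i$ for the quantiles of $\rsc(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$. A GOE
matrix has Gaussian entries with $S_{ab}=(1+\delta_{ab})/N$.

Two further assumptions are made in \cite{LLS}.
\begin{enumerate}
\item[(A)] The functions $m_a$ are bounded on the upper half-plane, uniformly in
$a$ and $N$.
\item[(B)] There are $\alpha<\beta$ with $\beta-\alpha\ge c$ and
$|\alpha|+|\beta|\le C$ such that the density $\rho(E)$ is comparable to
$\sqrt{(E-\alpha)_+(\beta-E)_+}$, uniformly in $E$ and $N$.
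\end{enumerate}
The following is \cite[Theorem 2.2]{LLS}, with the exponent $1/10$ there replaced
by $1/4$.

\begin{thm}\label{thm:main}
Let $W$ be of general Wigner-type and satisfy (A) and (B). Fix $c>0$ and a Schwartz
function $F$. Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of a GOE matrix. Then,
uniformly for $cN\le i\le(1-c)N$,
\[
\bigg|\EE F\bigg(\frac{N\rho(\gamma_i)}{\sqrt{\log N}}(\lambda_i-\gamma_i)\bigg)
-\EE F\bigg(\frac{N\rsc(\gsc_i)}{\sqrt{\log N}}(\mu_i-\gsc_i)\bigg)\bigg|
\le\frac{C}{(\log N)^{1/4}} .
\]
Moreover, $N\rho(\gamma_i)(\lambda_i-\gamma_i)/\sqrt{\log N}$ converges in
distribution to a centered normal variable of variance $\pi^{-2}$.
\end{thm}

We deduce it from a result that needs neither (A) nor (B), as was anticipated in
the remark after \cite[Theorem 2.2]{LLS}. Call $E$ a \emph{$\kappa$-bulk energy} if
$\rho\ge\kappa$ on $[E-\kappa,E+\kappa]$. Let $\Phi$ be the standard normal
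distribution function.

\begin{thm}\label{thm:kol}
Let $W$ be of general Wigner-type and let $\kappa>0$. If $E$ and $\gamma_i$ are
$\kappa$-bulk energies, then
\begin{align}
\sup_{x\in\RR}\bigg|\PP\bigg(\frac{\pi(\cN(E)-Nn(E))}{\sqrt{\log N}}\le x\bigg)
-\Phi(x)\bigg|&\le\frac C{(\log N)^{1/4}},\label{eq:kolN}\\
\sup_{x\in\RR}\bigg|\PP\bigg(\frac{\pi N\rho(\gamma_i)(\lambda_i-\gamma_i)}
{\sqrt{\log N}}\le x\bigg)-\Phi(x)\bigg|&\le\frac C{(\log N)^{1/4}}.\label{eq:koll}
\end{align}
The constant $C$ depends only on $\kappa$, $c_0$, $C_0$ and $(M_p)$.
\end{thm}

\subsection{Notation}

Multiplying $W$ by a constant changes $\kappa$ and the model parameters but not
the random variables in Theorem \ref{thm:kol}. We therefore assume from here
through the proof of that theorem that
\[
c_0\le NS_{ab}\le\tfrac12 .
\]
We fix a $\kappa$-bulk energy $E$ and regard everything as a function of $\eta>0$
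through $z=E+\ii\eta$. Constants $c,C$, and those implicit in $\cO$ and $\asymp$,
depend only on $\kappa$, $c_0$ and $(M_p)$. A subscript $p$ allows dependence on $p$
as well.

Vectors are multiplied entrywise and identified with diagonal matrices. We write
$\av x=N^{-1}\sum_ax_a$, and $\one$ is the vector of ones. Set
\begin{gather*}
G:=(W-z)^{-1},\qquad g:=(G_{aa})_a,\qquad \Delta:=g-m,\qquad
\Lambda:=\av{|\Delta|},\\
\Psi:=\big(N\min\{\eta,1\}\big)^{-1/2},\qquad \cE:=\Psi^3+N^{-1}.
\end{gather*}
Note that $N^{-1/2}\le\Psi\le1$ and $(N\eta)^{-1}\le\Psi^2$ when $\eta\ge1/N$.

For a random variable $A$ and a deterministic $\delta$, we write $A=\cO_p(\delta)$
if $\|A\|_{L^p}\le C_p\delta$, uniformly in $N$, $\eta$ and all indices. We write
$A=\cO_*(\delta)$ if this holds for every $p<\infty$. These bounds are preserved by
averages and by conditional expectations. By H\"older's inequality,
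$\cO_*(\delta)\cO_*(\delta')=\cO_*(\delta\delta')$ and
$\cO_2(\delta)\cO_*(\delta')=\cO_1(\delta\delta')$.

Let $W^{(a)}$ be $W$ with row and column $a$ deleted. Let $G^{(a)}$ be its
resolvent, extended by zeros in row and column $a$. We write
$\EE_a=\EE[\,\cdot\,|W^{(a)}]$ and $Q_a=1-\EE_a$.

\subsection{Preliminary results}

Besides the statement following \eqref{eq:qve}, we use only the following standard
facts.

\medskip\noindent\emph{Stieltjes transforms.}
If $f$ is the Stieltjes transform of a probability measure, then directly from the
definition
\begin{equation}\label{eq:st}
|f|\le\eta^{-1},\qquad |\partial_\eta f|\le\eta^{-1}|f|,\qquad\text{and hence}\qquad
|f(\eta)|\le t\,|f(t\eta)|\quad(t\ge1).
\end{equation}
This applies to $m_a$, to $G_{aa}$, and to $G^{(b)}_{aa}$ for $b\ne a$.

\medskip\noindent\emph{Resolvent identities} (see \cite[Section 3]{BK}).
With $Y_{ab}:=\sum_cW_{ac}G^{(a)}_{cb}$, we have
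\begin{gather}
\frac1{G_{aa}}=W_{aa}-z-\sum_{b,c}W_{ab}G^{(a)}_{bc}W_{ca},\qquad
G_{ab}=-G_{aa}Y_{ab}\quad(b\ne a),\label{eq:schur}\\
G_{bc}-G^{(a)}_{bc}=\frac{G_{ba}G_{ac}}{G_{aa}},\qquad
\sum_b|G_{ab}|^2=\frac{\Im G_{aa}}{\eta}.\label{eq:ward}
\end{gather}
The last one is the Ward identity. The same identities hold for minors.

\medskip\noindent\emph{Linear and quadratic forms} \cite{Whi}.
Let $p\ge2$ and let $\zeta_b$ be independent, real and centered, with
$\|\zeta_b\|_{L^{2p}}\le M$. For deterministic complex $x_b$ and $A_{bc}$,
\begin{equation}\label{eq:whittle}
\Big\|\sum_bx_b\zeta_b\Big\|_{L^p}\le C_pM\|x\|_2,\qquad
\Big\|\sum_{b,c}A_{bc}\big(\zeta_b\zeta_c-\EE\zeta_b\zeta_c\big)\Big\|_{L^p}
\le C_pM^2\|A\|_{\mathrm{HS}} .
\end{equation}

\medskip\noindent\emph{Esseen's inequality} \cite[Chapter V]{Pet}.
For a real random variable $\zeta$ and $L>0$,
\begin{equation}\label{eq:esseen}
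\sup_x|\PP(\zeta\le x)-\Phi(x)|\le
C\int_{-L}^L\frac{|\EE\,\ee^{\ii t\zeta}-\ee^{-t^2/2}|}{|t|}\dd t+\frac CL .
\end{equation}

\section{Main technical inputs to proof of Theorem \ref{thm:main}}\label{sec:inputs}

The first input is a local law with no loss in the error. It is proved in Section
\ref{sec:ll}.

\begin{prop}\label{prop:ll}
For $\eta\ge1/N$ and deterministic $s\in\mathbb C^N$ with $\|s\|_\infty\le1$,
\begin{align}
G_{ab}-\delta_{ab}m_a&=\cO_*(\Psi),\label{eq:entry}\\
\av{s\Delta}&=\cO_2\big(\Psi^2(1+\eta)^{-2}\big).\label{eq:averaged}
\end{align}
\end{prop}

The second is the differential equation \eqref{eq:intro-ode}. It is proved in
Section \ref{sec:cf}.

\begin{prop}\label{prop:ode}
Let $\xi\in[-1,1]$ and $\phi(\eta):=\EE\,\ee^{\ii\xi X(\eta)}$, with $X$ as in
\eqref{eq:X}. For $1/N\le\eta\le1$,
\[
\phi'(\eta)=\frac{\xi^2}{2\eta}\,\phi(\eta)+\cO(|\xi|N\cE).
\]
\end{prop}

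\section{Estimates on the stability operator}\label{sec:stab}

Put $q:=\Im m$ and $h:=\eta\one+Sq$. The imaginary part of \eqref{eq:qve} reads
$q=|m|^2h$. Since $q_a\le|m_a|$, it gives, at any point of the upper half-plane,
\begin{equation}\label{eq:mh}
q_a\le|m_a|\le\frac1{h_a}\le\frac1{c_0\av q}.
\end{equation}
In particular $\av q\le c_0^{-1/2}$, which is why $\rho$ exists and is bounded.

\begin{lem}\label{lem:stab}
For $\eta\le1$ we have $|m_a|\asymp q_a\asymp h_a\asymp1$. There is a constant
$K\ge1$ such that, for all $\eta>0$,
\[
\|m\|_\infty\le K,\qquad \|(1-Sm^2)^{-1}\|_{\ell^\infty\to\ell^\infty}\le K .
\]
\end{lem}

\begin{proof}
For $\eta\ge1$ we have $|m_a|\le1$ and $\|Sm^2\|_{\ell^\infty\to\ell^\infty}\le1/2$,
so there is nothing to prove. Let $\eta\le1$. As $E$ is a $\kappa$-bulk energy,
\[
\av q=\int\frac{\eta\,\rho(x)}{(x-E)^2+\eta^2}\dd x\ge2\kappa\arctan\kappa .
\]
By \eqref{eq:mh}, $|m_a|\le C$ and $h_a\asymp1$. Some component has
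$|m_a|\ge\av q\ge c$, so \eqref{eq:qve} gives $|z|\le C$. Using \eqref{eq:qve} again,
$|m_b|\ge c$ for every $b$, and then $q_b=|m_b|^2h_b\ge c$.

Define $P_{ab}:=S_{ab}q_b/h_a$ and $U:=m/\bar m$, so that
$1-Sm^2=h(1-PU)h^{-1}$. The entries of $P$ are comparable to $1/N$, and its row sums
are at most $1$. Let $\|x\|_\infty=1$ and $\delta:=\|x-PUx\|_\infty\le2$. It suffices
to show that $\delta\ge c$.

After multiplying $x$ by a phase, $x_a=1$ for some $a$. Then
\[
\sum_bP_{ab}\,|1-U_bx_b|^2\le2\sum_bP_{ab}\big(1-\Re(U_bx_b)\big)\le2\delta ,
\]
so $\av{|\one-Ux|}\le C\sqrt\delta$. It follows that
$\|x-P\one\|_\infty\le C\sqrt\delta$, and therefore that
$\av{|\one-UP\one|}\le C\sqrt\delta$. On the other hand, for every $b$ and every
$t\ge0$,
\[
|1-tU_b|=\frac{|\bar m_b-tm_b|}{|m_b|}\ge\frac{q_b}{|m_b|}\ge c .
\]
Taking $t=(P\one)_b$ gives $\delta\ge c$.
\end{proof}

Let $u:=(1-Sm^2)^{-1}\one$. Differentiating \eqref{eq:qve} in $z$ gives $m'=m^2u$,
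which is bounded. Every point of $[E-\kappa/2,E+\kappa/2]$ is a $\kappa/2$-bulk
energy, so
\begin{equation}\label{eq:lip}
\rho\text{ is Lipschitz on }[E-\kappa/2,E+\kappa/2],\text{ with constant at most }C .
\end{equation}

The first part of the next lemma will make the variance independent of $S$. The
second part handles the operator $1-S|m|^2$, which is singular at $\eta=0$.

\begin{lem}\label{lem:alg}
Let $\eta\le1$. Then
\begin{equation}\label{eq:half}
\av{umqh}=\frac{\ii}2\av q+\cO(\eta).
\end{equation}
Moreover, every $s$ with $\|s\|_\infty\le1$ can be written as
\begin{equation}\label{eq:poisson}
s=(1-S|m|^2)v+\theta\one,\qquad \|v\|_\infty\le C,\qquad
\theta=\frac{\av{sq}}{\av q}+\cO(\eta).
\end{equation}
\end{lem}

\begin{proof}
We use the symmetry of $S$ and the relations $Sq=h-\eta\one$ and $q=|m|^2h$. Pairing
$\one=(1-Sm^2)u$ with $q$ gives
\[
\av q=\av{u(q-m^2Sq)}=\av{u(|m|^2-m^2)h}+\eta\av{um^2}
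=-2\ii\av{umqh}+\cO(\eta),
\]
which is \eqref{eq:half}.

For \eqref{eq:poisson} we use Doeblin's decomposition. The matrix
$\tilde S_{ab}:=S_{ab}-c_0/N$ has nonnegative entries, and entrywise
$\tilde S|m|^2h=Sq-c_0\av q\one\le(1-c)h$. Since $h_a\asymp1$, the Neumann series for
$v:=(1-\tilde S|m|^2)^{-1}s$ converges and $\|v\|_\infty\le C$. This gives the
decomposition with $\theta=c_0\av{|m|^2v}$. Pairing it with $q$ yields
$\av{sq}=\eta\av{|m|^2v}+\theta\av q$.
\end{proof}

\section{Local law: proof of Proposition \ref{prop:ll}}\label{sec:ll}

Throughout this section $\eta\ge1/N$.

\subsection{Expansion of the Schur complement}

Define
\[
R_a:=\frac1{m_a}-\frac1{G_{aa}},\qquad Z_a:=Q_aR_a,\qquad
D_a:=\frac1{G_{aa}}\sum_bS_{ab}G_{ab}^2,\qquad \Upsilon_a:=Z_a-D_a .
\]
By \eqref{eq:schur},
\begin{equation}\label{eq:Z}
Z_a=-W_{aa}+\sum_{b,c}G^{(a)}_{bc}\big(W_{ab}W_{ac}-\delta_{bc}S_{ab}\big).
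\end{equation}
By \eqref{eq:qve}, \eqref{eq:schur} and \eqref{eq:ward},
$\EE_aR_a=\sum_bS_{ab}(G^{(a)}_{bb}-m_b)=(S\Delta)_a-D_a$. Thus
\begin{equation}\label{eq:sc}
R_a=(S\Delta)_a+\Upsilon_a,\qquad \Delta_a=m_aG_{aa}R_a .
\end{equation}

The identities \eqref{eq:ward} give $|D_a|\le(N\eta)^{-1}$ and
$|\tr G-\tr G^{(a)}|\le\eta^{-1}$. Consequently
\[
N^{-2}\|G^{(a)}\|_{\mathrm{HS}}^2=\frac{\Im\tr G^{(a)}}{N^2\eta}
\le C(1+\Lambda)\Psi^2 .
\]
Applying \eqref{eq:whittle} conditionally on $W^{(a)}$ shows that $Z_a$ divided by
$N^{-1/2}+N^{-1}\|G^{(a)}\|_{\mathrm{HS}}$ is $\cO_*(1)$. Hence
\begin{equation}\label{eq:Ups}
(1+\Lambda)^{-1/2}\,\Upsilon_a=\cO_*(\Psi).
\end{equation}

Next let $a\ne b$. Subtract the Schur formulas for $G^{(b)}_{aa}$ and $G_{aa}$, and
apply the first identity of \eqref{eq:ward} to $W^{(a)}$. This gives
\begin{equation}\label{eq:V}
V_{ab}:=\frac1{G^{(b)}_{aa}}-\frac1{G_{aa}}=\frac{Y_{ab}^2}{G^{(a)}_{bb}}
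=\cO_*(\Psi^2).
\end{equation}
The bound holds because
$\EE_a|Y_{ab}|^{2p}\le C_p\big(\Im G^{(a)}_{bb}/(N\eta)\big)^p$, by
\eqref{eq:whittle} and the Ward identity.

\subsection{Entrywise estimates}

The following lemma contains \eqref{eq:entry}.

\begin{lem}\label{lem:entry}
The variables $\Delta_a$, $R_a$ and $Z_a$ are $\cO_*(\Psi)$, and so are $Y_{ab}$ and
$G_{ab}$ for $a\ne b$.
\end{lem}

\begin{proof}
Let $K$ be as in Lemma \ref{lem:stab} and put $\eps:=1/(4K^2)$. Let $\tau$ be the
smallest number in $[1/N,\infty)$ such that $\Lambda\le\eps$ on $[\tau,\infty)$.
Since $\Lambda\le2/\eta$, we have $\tau\le2/\eps$. We will use that
$|(S\Delta)_a|\le\Lambda$.

\smallskip\noindent\emph{Step 1: diagonal entries above $\tau$.}
Let $f$ be $G_{aa}$ or $G^{(b)}_{aa}$, where $b\ne a$. We claim that
\begin{equation}\label{eq:tail}
\PP\big(|f(\eta)|>2Kt,\ \tau\le t\eta\big)\le C_pt^{-p}\qquad(t\ge1).
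\end{equation}
On this event, \eqref{eq:st} gives $|f(t\eta)|>2K$. So the event is empty unless
$t\eta<1$. At height $t\eta$ we then have $\Lambda\le\eps\le1/(4K)$ and, by
\eqref{eq:sc} and \eqref{eq:V},
\[
\frac1{2K}<\Big|\frac1{m_a}-\frac1f\Big|\le\frac1{4K}+|\Upsilon_a|+|V_{ab}| .
\]
By \eqref{eq:Ups}, \eqref{eq:V} and Markov's inequality, this has probability at
most $C_p(Nt\eta)^{-p}\le C_pt^{-p}$. This proves \eqref{eq:tail}. In particular,
$1_{\{\tau\le\eta\}}G_{aa}(\eta)=\cO_*(1)$.

\smallskip\noindent\emph{Step 2: the average above $\tau$.}
By \eqref{eq:sc}, $(1-m^2S)\Delta=m\Delta\,(S\Delta)+mg\Upsilon$. The matrix
$1-m^2S$ is the transpose of $1-Sm^2$, so its inverse has norm at most $K$ on
$\ell^1$. Therefore
\[
\Lambda\le K^2\Lambda^2+K^2\av{|g\Upsilon|}.
\]
On $\{\tau\le\eta\}$ the first term on the right is at most $\Lambda/4$. Step 1 and
\eqref{eq:Ups} now give
\begin{equation}\label{eq:stopped}
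1_{\{\tau\le\eta\}}\Lambda(\eta)=\cO_*(\Psi).
\end{equation}

\smallskip\noindent\emph{Step 3: $\tau$ is of order $1/N$.}
For almost every $\eta\ge\tau$, \eqref{eq:st} gives
$|\partial_\eta\Lambda|\le\av{|g|+|m|}/\eta\le3K/\eta$. If $\tau>1/N$, then
$\Lambda(\tau)=\eps$, and so $\Lambda\ge\eps/2$ on $[\tau,\nu\tau]$ with
$\nu:=\exp(\eps/(6K))$.

Let $\eta_k:=\nu^k/N$. For $k\ge1$, the event $\{\eta_{k-1}<\tau\le\eta_k\}$ thus
implies $1_{\{\tau\le\eta_k\}}\Lambda(\eta_k)\ge\eps/2$. It is empty unless
$\eta_k\le2\nu/\eps$, and in that case $\Psi(\eta_k)^2\le C\nu^{-k}$. By
\eqref{eq:stopped}, its probability is at most $C_p\nu^{-kp}$. Summing over $k$, we
find that $\PP(N\tau>t)\le C_pt^{-p}$ for all $t\ge1$ and $p\ge1$.

\smallskip\noindent\emph{Step 4: conclusion.}
Step 3 lets us drop the condition $\tau\le t\eta$ from \eqref{eq:tail}. Hence
$G_{aa}$, $G^{(b)}_{aa}$ and $\Lambda$ are $\cO_*(1)$. Step 3 also gives
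$1_{\{\tau>\eta\}}=\cO_*(\Psi)$, so \eqref{eq:stopped} improves to
$\Lambda=\cO_*(\Psi)$. The bounds for $Z_a$, $R_a$ and $\Delta_a$ now follow from
\eqref{eq:Ups} and \eqref{eq:sc}. Finally, $Y_{ab}^2=G^{(a)}_{bb}V_{ab}$ and
$G_{ab}=-G_{aa}Y_{ab}$.
\end{proof}

\subsection{Averaged estimate}

\begin{lem}\label{lem:avg}
Let $I\subset\{1,\dots,N\}$. Suppose that $\|A_a\|_{L^2}\le\delta_1$ for $a\in I$,
and $\|Q_bA_a\|_{L^2}\le\delta_2$ for distinct $a,b\in I$. Then, for deterministic
$v$,
\[
\Big\|\frac1N\sum_{a\in I}v_aQ_aA_a\Big\|_{L^2}
\le\|v\|_\infty\big(N^{-1/2}\delta_1+\delta_2\big).
\]
\end{lem}

\begin{proof}
The $Q_a$ are commuting orthogonal projections on $L^2$. Hence
$\EE[Q_aA_a\,\overline{Q_bA_b}]=\EE[Q_bA_a\,\overline{Q_aA_b}]$, which is at most
$\delta_2^2$ in modulus when $a\ne b$. Now expand the square.
\end{proof}

\begin{proof}[Proof of \eqref{eq:averaged}]
Since $G_{aa}/m_a=1+G_{aa}R_a$, \eqref{eq:sc} gives the exact identity
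\begin{equation}\label{eq:r}
r_a:=\frac{\Delta_a}{m_a^2}-(S\Delta)_a=Z_a-D_a+G_{aa}R_a^2 .
\end{equation}
By the symmetry of $S$,
\begin{equation}\label{eq:dual}
\av{s\Delta}=\av{vm^2r},\qquad\text{where } v:=(1-Sm^2)^{-1}s .
\end{equation}
Here $\|vm^2\|_\infty\le C(1+\eta)^{-2}$, and $r_a=Q_aR_a+\cO_*(\Psi^2)$ by Lemma
\ref{lem:entry}. For $b\ne a$ we have $Q_bR_a=Q_bV_{ab}=\cO_2(\Psi^2)$, because
$G^{(b)}_{aa}$ is a function of $W^{(b)}$. Apply Lemma \ref{lem:avg} with $A_a=R_a$,
$\delta_1=C\Psi$ and $\delta_2=C\Psi^2$.
\end{proof}

Taking $s_b=NS_{ab}$ in \eqref{eq:averaged} and using \eqref{eq:sc}, we obtain
\begin{equation}\label{eq:RZ}
R_a=Z_a+\cO_2(\Psi^2).
\end{equation}

\section{Calculation of characteristic function}\label{sec:cf}

In this section $1/N\le\eta\le1$, so that $\Psi^2=(N\eta)^{-1}$.

\subsection{Sums of squares of resolvent entries}\label{sec:T}

We treat $G_{ay}^2$ and $|G_{ay}|^2$ together. Let $x^\#$ denote either $x$
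throughout or $\bar x$ throughout. Put $T_{ay}:=G_{ay}G_{ay}^\#$, and define
$T^{(b)}$ in the same way from $G^{(b)}$. For $a,y\ne b$ we have
$G_{ay}-G^{(b)}_{ay}=-Y_{ba}G_{by}=\cO_*(\Psi^2)$. Lemma \ref{lem:entry} therefore
gives
\begin{equation}\label{eq:Tminor}
T_{ay}-T^{(b)}_{ay}=\cO_*(\Psi^3)\quad\text{for distinct }a,b,y,
\qquad T_{ay},\,T^{(b)}_{ay}=\cO_*(1)\quad\text{for all }a,b,y .
\end{equation}

\begin{lem}\label{lem:T}
For every $y$ and every deterministic $s$ with $\|s\|_\infty\le1$,
\[
\frac1N\sum_as_aG_{ay}^2=\cO_2(\cE),\qquad
\frac1N\sum_as_a|G_{ay}|^2=\Psi^2\,\frac{\av{sq}\,q_y}{\av q}+\cO_2(\cE).
\]
\end{lem}

\begin{proof}
Let $a\ne y$. By \eqref{eq:schur} and Lemma \ref{lem:entry},
$T_{ay}=m_am_a^\#Y_{ay}Y_{ay}^\#+\cO_*(\Psi^3)$. Also
$\EE_a[Y_{ay}Y_{ay}^\#]=\sum_bS_{ab}T^{(a)}_{by}$. Using \eqref{eq:Tminor} to remove
the superscript, we get
\[
T_{ay}-m_am_a^\#\sum_bS_{ab}T_{by}=Q_aT_{ay}+\cO_*(\cE).
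\]
For $a=y$ the left side is $\cO_*(1)$. By \eqref{eq:Tminor}, Lemma \ref{lem:avg}
applies to $A_a=T_{ay}$ on $I=\{a:a\ne y\}$, with $\delta_1=C\Psi^2$ and
$\delta_2=C\Psi^3$. Multiply the last display by $v_a/N$, sum over $a$, and use the
symmetry of $S$. For every deterministic $v$ with $\|v\|_\infty\le C$, this gives
\begin{equation}\label{eq:Teq}
\frac1N\sum_a\big((1-Smm^\#)v\big)_a\,T_{ay}=\cO_2(\cE).
\end{equation}

The first claim follows by taking $v=(1-Sm^2)^{-1}s$. For the second, take $v$ and
$\theta$ from \eqref{eq:poisson}. Then \eqref{eq:Teq} and the Ward identity give
\[
\frac1N\sum_as_a|G_{ay}|^2=\theta\,\Psi^2\Im G_{yy}+\cO_2(\cE).
\]
It remains to use $\Im G_{yy}=q_y+\cO_*(\Psi)$ and $\eta\Psi^2=1/N$.
\end{proof}

\begin{cor}\label{cor:Z}
We have
\[
D_a=\cO_1(\cE),\qquad \EE_aZ_a^2=\cO_2(\cE),\qquad
\EE_a|Z_a|^2=\frac{2\Psi^2h_a^2}{\av q}+\cO_2(\cE).
\]
\end{cor}

\begin{proof}
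The first claim follows from Lemma \ref{lem:T}, since
$1/G_{aa}=1/m_a-R_a=\cO_*(1)$. For the others, the variables $W_{aa}$,
$W_{ab}^2-S_{ab}$ and $W_{ab}W_{ac}$ (with $b<c$ and $b,c\ne a$) are pairwise
orthogonal. So \eqref{eq:Z} and \eqref{eq:Tminor} give
\begin{align*}
\EE_a[Z_aZ_a^\#]
&=S_{aa}+\sum_b\operatorname{Var}(W_{ab}^2)\,T^{(a)}_{bb}
+2\sum_{b\ne c}S_{ab}S_{ac}T^{(a)}_{bc}\\
&=2\sum_cS_{ac}\sum_bS_{ab}T_{bc}+\cO_*(\cE).
\end{align*}
Apply Lemma \ref{lem:T} to the inner sum with $s_b=NS_{ab}$, and use
$(Sq)_a=h_a-\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ode}}

For every $\eta>0$, differentiating \eqref{eq:X} gives
\begin{equation}\label{eq:dX}
X'(\eta)=N\Re\av\Delta .
\end{equation}
By \eqref{eq:dual} we have $\av\Delta=\av{um^2r}$. It therefore suffices to compute
$\EE[r_a\ee^{\ii\xi X}]$ for each $a$. We do so by expanding both factors in $Z_a$.

For the first factor, write
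$G_{aa}R_a^2=m_aZ_a^2+\Delta_aR_a^2+m_a(R_a-Z_a)(R_a+Z_a)$. Then \eqref{eq:r},
\eqref{eq:RZ}, Lemma \ref{lem:entry} and Corollary \ref{cor:Z} give
\begin{equation}\label{eq:rexp}
r_a=Z_a+m_aZ_a^2+\cO_1(\cE).
\end{equation}

For the second factor, let $\lambda^{(a)}_j$ be the eigenvalues of $W^{(a)}$. By
Cramer's rule, $G_{aa}=\det(W^{(a)}-z)/\det(W-z)$, and so
\[
\sum_{j=1}^N\arg\frac1{\lambda_j-z}-\sum_{j=1}^{N-1}\arg\frac1{\lambda^{(a)}_j-z}
=\arg G_{aa}
\]
modulo $2\pi$. Both sides are continuous in $\eta$ and tend to $\pi/2$ as
$\eta\to\infty$, so they are equal. Thus
\[
X=X_a+\arg G_{aa}-\arg m_a ,
\]
where $X_a$ is a real function of $W^{(a)}$. The difference $\arg G_{aa}-\arg m_a$
lies in $(-\pi,\pi)$, so it is the principal argument of
$G_{aa}/m_a=(1-m_aR_a)^{-1}$. For every complex $x\ne1$, the principal argument of
$(1-x)^{-1}$ is $\Im x+\cO(|x|^2)$. By Lemma \ref{lem:entry} and \eqref{eq:RZ}, we
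conclude that $X-X_a=\cO_*(\Psi)$ and
\begin{equation}\label{eq:eexp}
\ee^{\ii\xi X}=\ee^{\ii\xi X_a}\big(1+\ii\xi\Im(m_aZ_a)\big)+\cO_2(\Psi^2).
\end{equation}

Since $|\ee^{\ii\xi X}|=1$, we may replace $r_a$ in $\EE[r_a\ee^{\ii\xi X}]$ by
$Z_a+m_aZ_a^2=\cO_*(\Psi)$, at a cost of $\cO(\cE)$. Then we insert \eqref{eq:eexp}
and discard the cubic term. As
$2\ii Z_a\Im(m_aZ_a)=m_aZ_a^2-\bar m_a|Z_a|^2$, we obtain
\begin{align*}
\EE[r_a\ee^{\ii\xi X}]
&=\EE\Big[\ee^{\ii\xi X_a}\,\EE_a\Big(Z_a+\big(1+\tfrac\xi2\big)m_aZ_a^2
-\tfrac\xi2\bar m_a|Z_a|^2\Big)\Big]+\cO(\cE)\\
&=-\xi\,\Psi^2\,\frac{\bar m_ah_a^2}{\av q}\,\phi+\cO(\cE).
\end{align*}
The second line uses $\EE_aZ_a=0$, Corollary \ref{cor:Z}, and
$\EE\,\ee^{\ii\xi X_a}=\phi+\cO(\Psi)$.

Multiply by $u_am_a^2$ and sum over $a$. Since $m^2\bar mh^2=mqh$ and $N\cE\ge1$,
the identity \eqref{eq:half} gives
\[
\EE\big[N\av\Delta\,\ee^{\ii\xi X}\big]
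=-\frac\xi\eta\,\frac{\av{umqh}}{\av q}\,\phi+\cO(N\cE)
=-\frac{\ii\xi}{2\eta}\,\phi+\cO(N\cE).
\]
Replacing $\xi$ by $-\xi$ and conjugating shows that the last expression also equals
$\EE[N\overline{\av\Delta}\,\ee^{\ii\xi X}]$, up to $\cO(N\cE)$. Since
$|X'|\le2N/\eta$, we may differentiate $\phi$ under the expectation. By
\eqref{eq:dX},
\[
\phi'=\ii\xi\,\EE\big[N\Re\av\Delta\,\ee^{\ii\xi X}\big]
=\frac{\xi^2}{2\eta}\,\phi+\cO(|\xi|N\cE).
\]
This proves Proposition \ref{prop:ode}. \qed

\section{Removal of smoothing: proof of Theorem \ref{thm:main}}\label{sec:end}

\subsection{Characteristic function of the counting function}

\begin{prop}\label{prop:count}
For all $\xi\in\RR$,
\[
\Big|\EE\,\ee^{\ii\xi\pi(\cN(E)-Nn(E))}-N^{-\xi^2/2}\Big|\le C|\xi| .
\]
\end{prop}

\begin{proof}
The claim is trivial for $|\xi|>1$, so let $|\xi|\le1$. We have $X(\eta)\to0$ as
$\eta\to\infty$. By \eqref{eq:dX} and \eqref{eq:averaged},
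$\EE|X(1)|\le C\int_1^\infty\eta^{-2}\dd\eta$. Hence $\phi(1)=1+\cO(|\xi|)$.

By Proposition \ref{prop:ode}, the derivative of $(N\eta)^{-\xi^2/2}\phi(\eta)$ is
$\cO(|\xi|N\cE)$ on $[1/N,1]$. Moreover,
\[
\int_{1/N}^1N\cE\dd\eta=\int_{1/N}^1\big(N^{-1/2}\eta^{-3/2}+1\big)\dd\eta\le3 .
\]
Therefore $\phi(1/N)=N^{-\xi^2/2}+\cO(|\xi|)$.

It remains to compare $X(1/N)$ with the counting function. For real $x$, put
$y=(x-E)/\eta$, so that $\eta/(x-z)=(y+\ii)/(1+y^2)$. The function
$\arg(y+\ii)-\pi1_{\{y\le0\}}-y/(1+y^2)$ is bounded and is $\cO(|y|^{-3})$ at
infinity. Thus
\[
\Big|\arg\frac1{x-z}-\pi1_{\{x\le E\}}-\Re\frac\eta{x-z}\Big|
\le C\Im\frac\eta{x-z}.
\]
Take $\eta=1/N$, sum over the eigenvalues, and integrate against $N\rho$. By
\eqref{eq:entry},
\[
\big|X(1/N)-\pi(\cN(E)-Nn(E))\big|\le C\big(|\av g|+|\av m|\big)=\cO_*(1).
\]
This changes the characteristic function by at most $C|\xi|$.
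\end{proof}

\subsection{Proof of Theorem \ref{thm:kol}}

Let $\sigma:=\sqrt{\log N}$ and $\zeta_E:=\pi(\cN(E)-Nn(E))/\sigma$. Proposition
\ref{prop:count} says that
$|\EE\,\ee^{\ii t\zeta_E}-\ee^{-t^2/2}|\le C|t|/\sigma$. Esseen's inequality
\eqref{eq:esseen} with $L=\sigma^{1/2}$ gives \eqref{eq:kolN}.

For \eqref{eq:koll} we may assume that $N$ is large. Let $|x|\le\sigma$ and put
\[
E_x:=\gamma_i+\frac{\sigma x}{\pi N\rho(\gamma_i)} .
\]
This is a $\kappa/2$-bulk energy. By \eqref{eq:lip},
$Nn(E_x)=i+\sigma x/\pi+\cO(\sigma^4/N)$. Hence \eqref{eq:kolN} gives
\[
\PP(\lambda_i\le E_x)=\PP\big(\cN(E_x)\ge i\big)
=\PP\big(\zeta_{E_x}\ge-x+\cO(\sigma^3/N)\big)=\Phi(x)+\cO(\sigma^{-1/2}).
\]
For $|x|>\sigma$ the estimate follows from the case $x=\pm\sigma$, by monotonicity
and the bound $\Phi(-\sigma)\le C\sigma^{-1/2}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Under (B), the density $\rho$ is bounded and supported on $[\alpha,\beta]$. So
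$cN\le i\le(1-c)N$ keeps $\gamma_i$ a fixed distance away from $\alpha$ and $\beta$.
By (B) again, $\gamma_i$ is a $\kappa$-bulk energy for some $\kappa>0$ independent of
$N$ and $i$. Thus \eqref{eq:koll} holds for $W$, which proves the convergence in
distribution.

The GOE is also of general Wigner-type. Its variance matrix has row sums
$\omega^2:=1+1/N$. Its density of states is therefore $\omega^{-1}\rsc(x/\omega)$,
with quantiles $\omega\gsc_i$, and \eqref{eq:koll} applies to it. Replacing $\omega$
by $1$ multiplies the random variable in \eqref{eq:koll} by $1+\cO(1/N)$ and shifts
it by a deterministic amount $\cO(1/\sigma)$. This does not affect the bound.

Let $H_1$ and $H_2$ be the distribution functions of the two arguments of $F$ in
Theorem \ref{thm:main}. We have shown that both are within $C(\log N)^{-1/4}$ of
$x\mapsto\Phi(\pi x)$, uniformly in $x$. Integrating by parts,
\[
\Big|\int F\dd H_1-\int F\dd H_2\Big|\le\|F'\|_{L^1}\sup_x|H_1(x)-H_2(x)|
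\le\frac{C\|F'\|_{L^1}}{(\log N)^{1/4}} .
\]
This completes the proof. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AEK1} O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger.
Quadratic vector equations on complex upper half-plane.
\emph{Mem. Amer. Math. Soc.}, 261(1261), 2019.

\bibitem{AEK2} O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger.
Universality for general Wigner-type matrices.
\emph{Probab. Theory Related Fields}, 169:667--727, 2017.

\bibitem{BK} F.~Benaych-Georges and A.~Knowles.
Lectures on the local semicircle law for Wigner matrices.
\emph{Panoramas et Synth\`eses}, 53, 2016.

\bibitem{BH} P.~Bourgade and J.~Huang.
Loop equations characterize random matrix statistics.
Preprint, arXiv:2607.07617, 2026.

\bibitem{BM} P.~Bourgade and K.~Mody.
Gaussian fluctuations of the determinant of Wigner matrices.
\emph{Electron. J. Probab.}, 24, 2019.

\bibitem{BMP} P.~Bourgade, K.~Mody, and M.~Pain.
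Optimal local law and central limit theorem for $\beta$-ensembles.
\emph{Comm. Math. Phys.}, 390:1017--1079, 2022.

\bibitem{CMS} C.~Cacciapuoti, A.~Maltsev, and B.~Schlein.
Bounds for the Stieltjes transform and the density of states of Wigner matrices.
\emph{Probab. Theory Related Fields}, 163:1--59, 2015.

\bibitem{Cam} C.~Campbell.
Counting fluctuations in the GOE-GUE crossover.
Preprint, arXiv:2611.29135, 2026.

\bibitem{EKYY} L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin.
Delocalization and diffusion profile for random band matrices.
\emph{Comm. Math. Phys.}, 323:367--416, 2013.

\bibitem{EL} L.~Erd\H{o}s and J.~Lee.
Mesoscopic eigenvalue statistics for correlated random matrices.
Preprint, arXiv:2607.05848, 2026.

\bibitem{EYY} L.~Erd\H{o}s, H.-T. Yau, and J.~Yin.
Universality for generalized Wigner matrices with Bernoulli distribution.
\emph{J. Comb.}, 2:15--81, 2011.

\bibitem{GNTT} F.~G\"otze, A.~Naumov, A.~Tikhomirov, and D.~Timushev.
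On the local semicircular law for Wigner ensembles.
arXiv:1602.03073, 2016.

\bibitem{Gus} J.~Gustavsson.
Gaussian fluctuations of eigenvalues in the GUE.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 41:151--178, 2005.

\bibitem{HL} J.~Huang and B.~Landon.
Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for
general $\beta$ and potentials.
\emph{Probab. Theory Related Fields}, 175:209--253, 2019.

\bibitem{LLS} B.~Landon, P.~Lopatto, and P.~Sosoe.
Single eigenvalue fluctuations of general Wigner-type matrices.
\emph{Probab. Theory Related Fields}, 188:1--62, 2024.
Statement numbers refer to arXiv:2105.01178.

\bibitem{LS} B.~Landon and P.~Sosoe.
Applications of mesoscopic CLTs in random matrix theory.
\emph{Ann. Appl. Probab.}, 30:2769--2795, 2020.

\bibitem{LSY} B.~Landon, P.~Sosoe, and H.-T. Yau.
Fixed energy universality of Dyson Brownian motion.
\emph{Adv. Math.}, 346:1137--1332, 2019.

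\bibitem{LX} Y.~Li and Y.~Xu.
On fluctuations of global and mesoscopic linear eigenvalue statistics of
generalized Wigner matrices.
arXiv:2001.08725, 2020.

\bibitem{Mod} K.~Mody.
The log-characteristic polynomial of generalized Wigner matrices is log-correlated.
arXiv:2302.05956, 2023.

\bibitem{OR} S.~O'Rourke.
Gaussian fluctuations of eigenvalues in Wigner random matrices.
\emph{J. Stat. Phys.}, 138:1045--1066, 2010.

\bibitem{Pet} V.~V. Petrov.
\emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Ria} V.~Riabov.
Mesoscopic eigenvalue statistics for Wigner-type matrices.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 61:129--154, 2025.

\bibitem{Shc} M.~Shcherbina.
Central limit theorem for linear eigenvalue statistics of the Wigner and sample
covariance random matrices.
\emph{Zh. Mat. Fiz. Anal. Geom.}, 7(2), 2011.

\bibitem{TV} T.~Tao and V.~Vu.
Random matrices: Universality of local eigenvalue statistics.
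\emph{Acta Math.}, 206:127--204, 2011.

\bibitem{Whi} P.~Whittle.
Bounds for the moments of linear and quadratic forms in independent variables.
\emph{Theory Probab. Appl.}, 5:302--305, 1960.

\end{thebibliography}}

\end{document}
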